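\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The law of the iterated logarithm for random multiplicative functions with an irrational twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the partial sums of $f(n)e^{2\pi i n\theta}$, where $f$ is a Steinhaus random multiplicative function, obey the classical law of the iterated logarithm for every irrational $\theta$. The constant is the same as for independent summands. No Diophantine condition on $\theta$ is required, in contrast with the central limit theorem of Soundararajan and Xu for the same sums. Since the law fails at every rational $\theta$, this determines exactly the twists for which it holds.
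\end{abstract}

\tableofcontents

\section{Introduction and Statement of Results}

This article is about the largest fluctuations of an exponential sum with random multiplicative coefficients. The question is whether a fixed additive character destroys enough of the multiplicative structure for the sum to fluctuate like a random walk.

Let $f(p)$, for $p$ prime, be independent and uniformly distributed on the unit circle, and extend $f$ to a completely multiplicative function. This is the \emph{Steinhaus random multiplicative function}. With $e(x)=e^{2\pi ix}$ and $\theta\in\RR$ fixed, put
\[
S(N)=S_\theta(N)=\sum_{n\leq N}f(n)e(n\theta).
\]

\begin{theorem}\label{thm:main}
Let $\theta\in\RR$. Then, almost surely,
\[
\limsup_{N\to\infty}\frac{|S_\theta(N)|}{\sqrt{N\log\log N}}=
\begin{cases}
0&\text{if }\theta\in\QQ,\\[1ex]
1&\text{if }\theta\notin\QQ.
\end{cases}
\]
\end{theorem}

The study of almost sure bounds for random multiplicative functions began with Wintner~\cite{Wintner} in 1944, in the model where $f(p)=\pm1$, and Erd\H{o}s~\cite{Erdos} asked whether the untwisted sums satisfy a law of the iterated logarithm. Building on Hal\'asz~\cite{Halasz}, Lau, Tenenbaum and Wu~\cite{LTW} obtained the upper bound $\sqrt N(\log\log N)^{2+\eps}$, and Caich~\cite{Caich} lowered the exponent to $3/4+\eps$. It has meanwhile become clear that the untwisted sums are quite unlike a random walk. Harper showed that they are typically $o(\sqrt N)$~\cite{HarperLow}. He also showed that they exceed $\sqrt N(\log\log N)^{1/4-\eps}$ infinitely often, and predicted that $1/4$ is the true exponent~\cite{HarperFluct}; see also Mastrostefano~\cite{Mastrostefano}.

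A twist changes the picture. Benatar, Nishry and Rodgers~\cite{BNR} found Gaussian behaviour when $\theta$ is random, and Hardy~\cite{Hardy} studied the maximum over $\theta$. For fixed $\theta$, Soundararajan and Xu~\cite{SX} proved that $S_\theta(N)/\sqrt N$ is asymptotically a standard complex Gaussian, provided that
\begin{equation}\label{eq:SX}
\|q\theta\|\gg\exp(-q^{1/50})\qquad(q\geq1).
\end{equation}
Some hypothesis of this kind is unavoidable there, because an extremely well approximable $\theta$ is indistinguishable from a rational over very long ranges of $N$. In the related Gaussian setting of sums over polynomial values, Klurman, Shkredov and Xu~\cite{KSX} proved an almost sure lower bound of order $\sqrt{N\log\log N}$.

Theorem~\ref{thm:main} supplies the almost sure counterpart of the theorem of Soundararajan and Xu, with the exact constant and without~\eqref{eq:SX}. To our knowledge it is new even for $\theta=\sqrt2$, but most of the proof is spent on the upper bound for Liouville numbers. The rational case comes out of the same argument. It is included for completeness and no priority is claimed for it.

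\subsubsection*{Notation}

We write $A\ll B$ or $A=O(B)$ when $|A|\leq CB$, where $C$ may depend on fixed parameters such as $\eps$. The letter $c$ stands for a positive absolute constant that may vary from line to line. The largest prime factor of $n$ is $P(n)$, with $P(1)=1$, and $\tau,\Omega,\varphi$ are the usual arithmetic functions. An integer is \emph{$y$-smooth} if all its prime factors are at most $y$, and \emph{$y$-rough} if they all exceed $y$. We set $f(m/n)=f(m)\overline{f(n)}$. A family $(b_p)$ is \emph{predictable} if each $b_p$ depends only on the $f(p')$ with $p'<p$.

\section{Heuristics and a model problem}

This section describes the plan of the proof. Nothing in it is used later.

\paragraph*{The conditional variance.}
Sorting the integers by their largest prime factor turns $S(N)$, up to a small error, into a martingale $\sum_pf(p)a_p$. Its tails are sub-Gaussian in terms of $V=\sum_p|a_p|^2$. This decomposition, the use of test points, and the passage from the sum over $p$ to an integral are the framework of \cite{Halasz,LTW,Mastrostefano,Caich}.

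If $\theta$ has a convergent whose denominator lies between $(\log N)^A$ and $N/(\log N)^A$, with $A$ large, then a second moment computation in the spirit of~\cite{SX} gives $V\sim N$ with very high probability. Every irrational number has enough such $N$ to produce the lower bound in Theorem~\ref{thm:main}. The obstacle is the upper bound for the remaining $N$.

\paragraph*{A model problem.}
Suppose that $\theta$ is so close to $a/q$, with $q$ a large prime, that the two can be identified throughout the range under consideration. As in Harper's work~\cite{HarperLow}, the ratio $V/N$ is governed by the total mass of the density
\[
\frac{1}{q\log y}\cdot\frac{1}{|\frac12+it|^2}\prod_{p\leq y}\Big|1-\frac{f(p)\chi(p)}{p^{1/2+it}}\Big|^{-2}
\]
on the frequencies $(\chi,t)$, where $\chi$ is a character modulo $q$ and $y$ is a small power of $N$. After normalization, this mass is a positive martingale in $y$. It remains near $1$ for a long time and eventually tends to $0$. One should expect such a martingale to reach the value $2$ along the way with probability bounded below, however large $q$ is. A bound for $V$ alone therefore cannot be expected to give the constant $1$.

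\paragraph*{Solution by removing peaks.}
Freeze the density at each frequency when it first becomes large. The frozen mass stays close to $1$, by a second moment estimate. Any excess must therefore come from frequencies that have passed through a peak. Peaks that formed long ago have already lost their mass, as one sees from the size-biasing method of Kahane--Peyri\`ere~\cite{KP} and Lyons~\cite{Lyons}. (The analogous barrier phenomenon underlies~\cite{HarperLow}.) Recent peaks lie in a small number of very short $t$-intervals.

The part of $S(N)/\sqrt N$ coming from one such interval is a pure oscillation $N^{it}$ times a slowly varying factor. It has too few independent values to reach the size $\sqrt{\log\log N}$. Once these parts have been filtered out, what remains has conditional variance at most $1+o(1)$.

\paragraph*{Beyond the model problem.}
Between the two regimes lie $O(\log\log N)$ dyadic ranges in which $N|\theta-a/q|$ is neither small nor a large power of $\log N$. A second moment bound just fails to dispose of them. We gain the missing factor from the same freezing argument and the Carleson--Hunt inequality.

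\section{Preliminaries}

The variables $f(x)$, $x\in\QQ_{>0}$, are orthonormal, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:fourth}
\EE\Big|\sum_n c_nf(n)\Big|^4\leq\Big(\sum_n|c_n|^2\tau(n)\Big)^2.
\end{equation}
We also use the following standard facts.

\begin{itemize}
\item \emph{Hypercontractivity} \cite{Weissler}. If $F$ is a linear combination of the $f(m/n)$ with $\Omega(mn)\leq D$, then
\begin{equation}\label{eq:hyper}
\|F\|_\nu\leq \nu^{D/2}\|F\|_2\qquad(\nu\geq2).
\end{equation}

\item \emph{The Carleson--Hunt inequality} \cite{HS,DefSch}. If $F=\sum_{x\in\QQ_{>0}}c_xf(x)$, then
\begin{equation}\label{eq:CH}
\Big\|\sup_{t\in\QQ}\Big|\sum_{x\leq t}c_xf(x)\Big|\Big\|_\nu\ll\|F\|_\nu\qquad(\nu=2,4).
\end{equation}
The references treat integer frequencies $x$. For a finite sum one reduces to this case by multiplying by $f(D)$, with $D$ a common denominator, and the general case follows by density.

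\item \emph{Sub-Gaussian tails.} We have $\EE\exp(\Re(bf(p)))=I_0(|b|)$, where $0\leq\log I_0(x)\leq x^2/4$ and $\log I_0(x)=x^2/4+O(x^4)$. Hence, for a finite predictable family and $\lambda\in\RR$,
\begin{equation}\label{eq:expmart}
\EE\exp\Big(\lambda\Re\sum_pf(p)b_p-\frac{\lambda^2}{4}\sum_p|b_p|^2\Big)\leq1.
\end{equation}
Applying this in $O_\eps(1)$ directions gives
\begin{equation}\label{eq:azuma}
\PP\Big(\Big|\sum_pf(p)b_p\Big|\geq x,\ \sum_p|b_p|^2\leq v\Big)\ll\exp\big(-(1-\eps)x^2/v\big).
\end{equation}

\item \emph{Smooth numbers} \cite[Theorem~III.5.1]{Tenenbaum}. For $x\geq y\geq2$,
\begin{equation}\label{eq:smooth}
\#\{n\leq x:P(n)\leq y\}\ll x\exp\Big(-\frac{\log x}{2\log y}\Big).
\end{equation}
\end{itemize}

\subsection{Minor and major ranges}

From now on $T$ is a large parameter, $o(1)$ refers to $T\to\infty$, and
\[
L=e^{2T},\qquad Q=L^{1000},\qquad z=\exp(T^2),\qquad \mathcal N_T=\{N\in\RR:e^T\leq\log N\leq L\}.
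\]
All estimates for such $N$ remain valid when $e^T/2\leq\log N\leq2L$. We call $N$ \emph{minor} if $\theta$ has a continued fraction convergent with denominator in $[Q,N/Q]$, and \emph{major} otherwise.

The \emph{test points} are the numbers $(1+L^{-5})^i$. There are $O(L^6)$ of them in our range.

\begin{lemma}\label{lem:test}
Let $|c_n|\leq1$. With probability $1-O(1/L)$, for every $N\in\mathcal N_T$ the sum $\sum_{n\leq N}c_nf(n)$ differs from its value at the next test point by $O(\sqrt N)$.
\end{lemma}

\begin{proof}
By \eqref{eq:CH} and \eqref{eq:fourth}, the oscillation between consecutive test points near $N$ has fourth moment $\ll(NL^{-5}\log N)^2\ll N^2L^{-8}$. Apply Markov's inequality and sum over the test points.
\end{proof}

Let $\mathcal D=\{n:P(n)>z,\ P(n)^2\nmid n\}$. By~\eqref{eq:smooth}, only $O(N/Q^2)$ integers $n\leq N$ lie outside $\mathcal D$. For an interval $I\subset[1,N]$ we therefore have
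\begin{equation}\label{eq:mart}
\EE\Big|\sum_{n\in I}f(n)e(n\theta)-\sum_{p>z}f(p)a_p(I)\Big|^2\ll\frac N{Q^2},
\qquad a_p(I):=\sum_{\substack{pm\in I\\P(m)<p}}f(m)e(pm\theta).
\end{equation}

\begin{lemma}\label{lem:minor}
Let $N,N'$ be minor, and let $I\subset[1,N]$ and $I'\subset[1,N']$ be intervals of integers. Then
\[
\EE\Big|\sum_{p>z}a_p(I)\overline{a_p(I')}-\#(I\cap I')\Big|^2\ll NN'Q^{-1/5}.
\]
\end{lemma}

\begin{proof}
For $d\in\mathcal D$ put $A(d,m)=e(dm\theta)\one_{dm\in I}\one_{P(m)<P(d)}$, and define $A'$ likewise from $I'$. Expanding the product and absorbing the greatest common divisor into $d$ gives
\[
\sum_{p>z}a_p(I)\overline{a_p(I')}=\sum_{(m,n)=1}f(m/n)C(m,n),\qquad C(m,n)=\sum_{d\in\mathcal D}A(d,m)\overline{A'(d,n)}.
\]
Here $C(1,1)=\#(I\cap I'\cap\mathcal D)$, so it suffices to bound the sum of $|C(m,n)|^2$ over $m\neq n$.

Put $M_0=Q^{1/4}$, and suppose first that $m,n\leq M_0$. Let $q\in[Q,\min(N,N')/Q]$ be the denominator of a convergent. Then $\|(m-n)\theta\|\geq1/(2q)$. The conditions $P(m),P(n)<P(d)$ are automatic, and restoring the $d\notin\mathcal D$ leaves a geometric series. Thus $C(m,n)\ll\min(N,N')/Q$, and these pairs are acceptable.

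The pairs with $m>M_0$ contribute at most $\|A_0\|_{\mathrm{op}}^2\|A'\|_{\mathrm{HS}}^2$, where $A_0$ is the restriction of $A$ to $m>M_0$. Clearly $\|A'\|^2_{\mathrm{HS}}\ll N'L$. Split $A_0$ into $O(L^2)$ dyadic blocks $d\asymp D$, $m\asymp M$, with $DM\ll N$, $D\gg z$ and $M\gg M_0$. Now let $q\in[Q,N/Q]$ be the denominator of a convergent. Bounding the row sums of the Gram matrix shows that the full block $(e(dm\theta))$ has squared operator norm
\[
\ll D+\sum_{1\leq h\ll M}\min\big(D,\|h\theta\|^{-1}\big)\ll\Big(\frac Mq+1\Big)(D+q\log q)\ll NLQ^{-1/4}.
\]
If $\alpha(d)$ and $\alpha'(m)$ are integers in $[0,N]$, then
\[
\one_{\alpha(d)>\alpha'(m)}=\int_0^1e\big((\alpha(d)-\alpha'(m))t\big)\sum_{1\leq h\leq N}e(-ht)\,dt,
\]
so imposing such a condition multiplies the operator norm by $O(L)$ at most. The condition $P(m)<P(d)$ has this form, and $\one_{dm\in I}$ is a difference of two such indicators. Hence $\|A_0\|_{\mathrm{op}}^2\ll NL^9Q^{-1/4}$. The pairs with $n>M_0$ are symmetric, and $L^{10}Q^{-1/4}\leq Q^{-1/5}$.
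\end{proof}

\subsection{Reduction to a key lemma}

The major ranges are covered by the following statement.

\begin{lemma}\label{lem:key}
Let $\eps>0$. With probability $1-O(T^{-c})$, every major $N\in\mathcal N_T$ satisfies
\[
|S(N)|\leq(1+\eps)\sqrt{N\log\log N}.
\]
If $\theta$ is rational and $T$ is large in terms of $\theta$, then $1+\eps$ may be replaced by $\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:key}]
\emph{The upper bound.} For a minor test point $N$, let $N^*$ be the least power of $1+1/T$ with $N^*\geq N$. It too is minor. Consider the $O(L^6)$ intervals $I=[1,N^*]$ and $I=(N,N^*]$. By Lemma~\ref{lem:minor} and Chebyshev's inequality, with probability $1-O(1/L)$ they all satisfy $\sum_p|a_p(I)|^2\leq\#I+N^*/L$, and the error in~\eqref{eq:mart} is at most $\sqrt{N}$ for each of them.

On this event we apply~\eqref{eq:azuma}. The martingale attached to $[1,N^*]$ exceeds $(1+\eps)\sqrt{N^*\log\log N^*}$ with probability $\ll(\log N^*)^{-1-\eps}$, and these probabilities sum to $O(Te^{-\eps T})$ over the distinct $N^*$. The one attached to $(N,N^*]$ exceeds $\eps\sqrt{NT}$ with probability $\ll\exp(-c\eps^2T^2)$. Together with Lemmas~\ref{lem:test} and~\ref{lem:key}, this shows that
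\[
|S(N)|\leq(1+3\eps)\sqrt{N\log\log N}\qquad\text{for all }N\in\mathcal N_T
\]
with probability $1-O(T^{-c})$. Let $T$ run over the powers of $2$ and apply the Borel--Cantelli lemma. If $\theta$ is rational, every $N\in\mathcal N_T$ is major once $T$ is large, and the limit superior is $0$.

\emph{The lower bound.} Let $\theta$ be irrational, let $q$ be a large denominator of a convergent, and take $T=\log\log q^2$. Every $N\in[q^2,q^4]$ is minor. Fix a large integer $K$ and consider the intervals $I_i=(K^{i-1},K^i]$ contained in $[q^2,q^4]$. Their number $n$ is of order $e^T$. Put
\[
b_{p,i}=\frac{a_p(I_i)}{\sqrt{\#I_i}},\qquad \zeta_i=\Re\sum_{p>z}f(p)b_{p,i}.
\]
Let $\mathcal G$ be the event that, for all $i$ and $j$,
\[
\Big|\sum_pb_{p,i}\overline{b_{p,j}}-\one_{i=j}\Big|\leq\frac1L,\qquad\sum_p|b_{p,i}|^4\leq\frac1L.
\]
By~\eqref{eq:fourth} we have $\EE\sum_p|b_{p,i}|^4\ll L^2/z$, so Lemma~\ref{lem:minor} gives $\PP(\mathcal G^c)\ll L^{-100}$. Replace $b_{p,i}$ by $0$ from the first prime at which $\sum_{p'\leq p}|b_{p',i}|^2>2$. This preserves predictability and changes nothing on $\mathcal G$.

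For $0\leq\mu\leq3\sqrt T$, the variable $e^{\mu\zeta_i}/\prod_pI_0(\mu|b_{p,i}|)$ has mean $1$. Its second moment is at most $e^{2\mu^2}\leq L^9$, by~\eqref{eq:expmart}. On $\mathcal G$ its denominator is $e^{\mu^2/4+o(1)}$. Therefore
\begin{equation}\label{eq:laplace}
\EE\,\one_{\mathcal G}e^{\mu\zeta_i}=(1+o(1))e^{\mu^2/4},\qquad
\EE\,\one_{\mathcal G}e^{\mu(\zeta_i+\zeta_j)}\leq(1+o(1))e^{\mu^2/2}\quad(i\neq j),
\end{equation}
the second bound coming directly from~\eqref{eq:expmart}. Take $\lambda=2(1-\eps)\sqrt T$ and
\[
W=\one_{\mathcal G}\sum_ie^{\lambda\zeta_i-\lambda^2/4}\,\one_{|\zeta_i-\lambda/2|\leq T^{1/4}}.
\]
Using~\eqref{eq:laplace} with $\mu=\lambda$ and $\mu=\lambda\pm1$ gives $\EE W\sim n$. In $\EE W^2$ the terms $i\neq j$ contribute at most $(1+o(1))n^2$, and the diagonal contributes at most $\exp(\lambda^2/4+\lambda T^{1/4})\EE W=o(n^2)$. Hence $\PP(W>0)\to1$.

In view of~\eqref{eq:mart}, with probability tending to $1$ there is an $i$ for which $|S(K^i)-S(K^{i-1})|\geq(1-2\eps)\sqrt{T\#I_i}$. One of the two endpoints $N$ of $I_i$ then satisfies
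\[
\frac{|S(N)|}{\sqrt{NT}}\geq(1-2\eps)\frac{\sqrt{1-1/K}}{1+K^{-1/2}},
\]
and $\log\log N\sim T$. Events whose probabilities tend to $1$ occur infinitely often almost surely. Letting $\eps\to0$ and $K\to\infty$ completes the proof.
\end{proof}

It remains to prove Lemma~\ref{lem:key}.

\section{Spectral estimates and variance bounds}

From here on, $a/q$ is the last convergent of $\theta$ with $q<Q$, and $\beta=\theta-a/q$. Every major $N$ satisfies $N|\beta|\leq Q$. We fix $\kappa=1/20$. The main results of this section are Lemma~\ref{lem:peaks}, which locates the excess mass, and Lemma~\ref{lem:variance}, which converts spectral information into a bound for conditional variances.

\subsection{A discrete model}

Let $\Delta$ be the power of $2$ with $Q^{-10}\leq\Delta<2Q^{-10}$. Define a completely additive function $\ell$ and a completely multiplicative function $\rho$ by
\[
\ell(p)=\lfloor\Delta^{-1}\log p\rfloor,\qquad\rho(n)=e^{-\Delta\ell(n)}.
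\]
Then $0\leq\log n-\Delta\ell(n)\leq\Delta\Omega(n)$. For $\log\log y\leq10T$ we have
\[
\Pi(y):=\prod_{p\leq y}(1-\rho(p))^{-1}=(1+o(1))\prod_{p\leq y}(1-1/p)^{-1}\asymp\log y.
\]

Positive integers act on $(\ZZ/q\ZZ)\times\ZZ$ by $n\cdot(b,r)=(nb,r+\ell(n))$. Let $G=(\ZZ/q\ZZ)^\times\times\ZZ$, give each point the measure $\Delta/\varphi(q)$, and write $\|g\|$ for the norm in $L^2(G)$. For $(n,q)=1$ put $[n]=(n,\ell(n))\in G$. The characters of $G$ are
\[
\omega(b,r)=\chi(b)e^{i\Delta rt},\qquad t\in\RR/(2\pi/\Delta)\ZZ,
\]
and the Plancherel measure is counting measure in $\chi$ times $dt/2\pi$. A \emph{cell of generation $j$} is a set $\{\chi\}\times2\pi2^{-j}[k,k+1)$ with $k\in\ZZ$. Its measure is $2^{-j}$.

By the Brun--Titchmarsh inequality, for $y\geq z$, $x\in G$ and any $F\geq0$,
\begin{equation}\label{eq:BT}
\sum_{p>y}\rho(p)F(p\cdot x)\ll\frac1{\log y}\int_GF.
\end{equation}
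By the Siegel--Walfisz theorem, uniformly for $(b,r)\in G$ with $\Delta r\geq\frac12e^{T/2}$,
\begin{equation}\label{eq:SW}
\sum_{[p]=(b,r)}\rho(p)=\frac{1+o(1)}{\Delta r}\cdot\frac{\Delta}{\varphi(q)}.
\end{equation}

\begin{lemma}\label{lem:rough}
Let $e^{T/2}\leq\log y\leq\Delta r\leq10L$. Then
\[
\sum_{\substack{k\ y\text{-rough}\\ [k]=(b,r)}}\rho(k)\ll\frac1{\Pi(y)}\cdot\frac{\Delta}{\varphi(q)}.
\]
If $\Delta r/\log y\to\infty$, the implied constant may be taken to be $1+o(1)$.
\end{lemma}

\begin{proof}
Multiply the sum by $\Delta r=\sum_{p^i\mid k}\Delta\ell(p)$ and write $k=p^ik'$. For fixed $k'$, the terms with $i=1$ contribute at most $(1+o(1))\rho(k')\Delta/\varphi(q)$, by~\eqref{eq:SW}. Those with $i\geq2$ contribute $O(\rho(k')y^{-1/2})$, which is negligible.

Now $k'\leq2e^{\Delta r}$ and $\rho(k')\sim1/k'$. By Rankin's trick, the reciprocals of the $y$-smooth $m\leq y^v$ sum to at least $(1-O(e^{-v})-o(1))\Pi(y)$. The products $mk'$ are distinct, so
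\[
(1-O(e^{-v})-o(1))\,\Pi(y)\sum_{k'}\frac1{k'}\leq\Delta r+v\log y+2.
\]
Take $v$ to be a large constant for the first assertion, and $v=\sqrt{\Delta r/\log y}$ for the second.
\end{proof}

Given a weight $w$ on $\ZZ$, put $\Phi(b,r)=e(ab/q)w(r)$ and define a random function on $G$ by
\begin{equation}\label{eq:gy}
g_y(x)=\sum_{P(m)\leq y}f(m)\rho(m)^{1/2}\Phi(m\cdot x),\qquad\text{so that}\qquad\EE\|g_y\|^2=\Pi(y)\,\Delta\sum_r|w(r)|^2.
\end{equation}
We write $g_{p-}$ for the same sum over $P(m)<p$. The two weights that we need are
\[
w_0(r)=e^{\Delta r/2}\one_{r\leq0},\qquad
w_\xi(r)=e(\xi e^{\Delta r})e^{\Delta r/2}\one_{0<\Delta r\leq\log2},
\]
where $\exp(T^{9/10})\leq|\xi|\leq Q$. Both have $\Delta\sum|w|^2=1+O(\Delta)$.

\subsection{The spectral density}

Let $y_j=\exp(2^j)$, and let $j_0$ be least with $2^{j_0}\geq T^5$. For $j_0\leq j\leq4T$ put
\[
h_j=\frac{|\widehat{g_{y_j}}|^2}{\Pi(y_j)},\qquad\mm_j=\int h_j=\frac{\|g_{y_j}\|^2}{\Pi(y_j)}.
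\]
Primes $p>z$ do not divide $q$, so they act on $G$ by translations. Consequently
\begin{equation}\label{eq:product}
h_j(\omega)=h(\omega)\prod_{z<p\leq y_j}K_p\big(f(p)\omega([p])\big),
\end{equation}
where $h=|\widehat{g_z}|^2/\Pi(z)$ and $K_p$ is the Poisson kernel
\[
K_p(\zeta)=\frac{1-\rho(p)}{|1-\rho(p)^{1/2}\zeta|^2}=\sum_{i\in\ZZ}\rho(p)^{|i|/2}\zeta^i.
\]

\begin{lemma}\label{lem:initial}
For the weight $w_0$ we have $\Var\mm_{j_0}\ll T^5q^{-1/2}+e^{-T}$. For the weight $w_\xi$ we have
\[
\Var\mm_{j_0}\ll T^{10}|\xi|^{-1/2}+e^{-T},\qquad\EE\int h_{j_0}^2\ll T^{10}|\xi|^{-1/2}.
\]
\end{lemma}

\begin{proof}
In this proof $d,m,n$ are $y_{j_0}$-smooth and $\Pi=\Pi(y_{j_0})\asymp T^5$. Let $\gamma(s)=\Delta\sum_rw(r+s)\overline{w(r)}$, and let $c_q$ be the Ramanujan sum. Expanding the square gives
\[
\mm_{j_0}=\sum_{(m,n)=1}f(m/n)\rho(mn)^{1/2}\gamma(\ell(m)-\ell(n))\sum_d\frac{\rho(d)}{\Pi}\,\frac{c_q(d(m-n))}{\varphi(q)}.
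\]
By Rankin's trick, the pairs with $\max(m,n)>\exp(T^7)$ contribute $O(e^{-T})$ to the variance. For the others, $\Delta\ell(m)=\log m+O(\Delta T^7)$, and similarly for $n$. The sum over $d$ has modulus at most $1$. Since $|c_q(k)|\leq\gcd(k,q)$, it is also $\ll\tau(q)\gcd(m-n,q)/\varphi(q)$.

For $w_0$ we have $|\gamma(s)|^2\ll e^{-\Delta|s|}$. The remaining pairs therefore contribute
\[
\ll\frac{\tau(q)}{\varphi(q)}\sum_m\frac1{m^2}\sum_{n<m}\gcd(m-n,q)\ll\frac{\tau(q)^2}{\varphi(q)}\,\Pi\ll T^5q^{-1/2}.
\]

For $w_\xi$, the function $\gamma$ is bounded and vanishes when $\Delta|s|>\log2$. Comparison with $\int e(\xi(e^{\Delta s}-1)v)\,dv$ over a subinterval of $[1,2]$ shows that $\gamma(s)\ll|\xi|^{-1/2}$ when $\Delta|s|\geq|\xi|^{-1/2}$. For fixed $m$, the $n\neq m$ with $|\log(m/n)|\leq2|\xi|^{-1/2}$ have reciprocal sum $O(|\xi|^{-1/2})$. This proves the variance bound. It also gives $\int|\widehat w|^4\ll\Delta\sum_s|\gamma(s)|^2\ll|\xi|^{-1/2}$. Finally,
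\begin{equation}\label{eq:sumchi}
\sum_\chi h_{j_0}(\chi,t)=\frac{|\widehat w(t)|^2}{\Pi\,\varphi(q)}\sum_{b\in(\ZZ/q\ZZ)^\times}\Big|\sum_mf(m)\rho(m)^{1/2}e(abm/q)e^{i\Delta\ell(m)t}\Big|^2,
\end{equation}
where $\widehat w(t)=\Delta\sum_rw(r)e^{-i\Delta rt}$. By~\eqref{eq:fourth}, the second moment of~\eqref{eq:sumchi} is at most $|\widehat w(t)|^4\Pi^2$. Integrate over $t$.
\end{proof}

The next lemma applies to any process of the form~\eqref{eq:product} in which $h\geq0$ is bounded, depends only on the primes up to $z$, and satisfies $\EE\int h\asymp1$. Define a finite measure $\widehat\PP$ on pairs $(f,\omega)$ by
\[
\widehat\PP(\mathcal A)=\EE\int h_j\one_{\mathcal A},
\]
whenever $\mathcal A$ depends only on $\omega$ and the primes up to $y_j$. This is consistent as $j$ varies, because $h_j(\omega)$ is a martingale. Under $\widehat\PP$, given $\omega$ and the primes up to $z$, the variables $f(p)\omega([p])$ for $p>z$ are independent with densities $K_p$.

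Put $H_j=2^{-j}h_j$. Given $\eta\in[T^{-30},1]$, let $\sigma=\sigma(f,\omega)$ be the first $j\geq j_0$ with $H_j(\omega)>\eta$. When convenient we continue the process up to $j=5T$.

\begin{lemma}\label{lem:walk}
The following hold.
\begin{itemize}
\item[(i)] Let $(\log T)^3\leq n\leq T$. Under $\widehat\PP$, conditionally on the past at any time, the probability that $\log H_j$ fails to rise by $40\log T$ within the next $n$ steps is $\ll n^{-1/3}\log T$. For $x\geq\sqrt T$, the probability that it ever rises by $x$ above its current value is $\ll T/x^2$.
\item[(ii)] The martingale $\Lambda_j=\int h_{\min(j,\sigma)}$ satisfies
\[
\EE\max_{j_0\leq j\leq4T}|\Lambda_j-\Lambda_{j_0}|^2\ll\eta(\log T)^3+1/T.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) With respect to the density $K_p$, the variable $\log K_p$ has mean $-\log(1-\rho(p))$ and variance $2\rho(p)+O(\rho(p)^{3/2})$, while $K_p^{\pm1}$ have means $1+O(\rho(p))$. By Mertens' theorem, the change in $\log H_j$ is therefore $O(1)$ plus a sum of independent centred increments, each with variance $\asymp1$ and a bounded exponential moment. The second assertion is now Kolmogorov's inequality.

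For the first, stop the centred sum when it leaves $[-n^{1/3},41\log T]$, or after $n$ steps. The largest increment has $L^2$ norm $O(\log T)$. The stopped sum has mean zero, so it exits at the bottom with probability $\ll n^{-1/3}\log T$. Its second moment is $O(n^{2/3})$, so it survives $n$ steps with probability $\ll n^{-1/3}$.

(ii) Condition on the primes up to $y_j$, and put $k(x)=\int_{\sigma>j}h_j(\omega)\omega(x)\,d\omega$. Expanding the Poisson kernels gives
\[
\Lambda_{j+1}-\Lambda_j=\sum_{(m,n)=1,\ mn>1}f(m/n)\rho(mn)^{1/2}k([m][n]^{-1}),
\]
where $m$ and $n$ are composed of primes in $(y_j,y_{j+1}]$. The sum of $\rho$ over all such integers is $O(1)$. Extract a prime from $m$ or $n$, and apply~\eqref{eq:BT} and Plancherel's theorem. The conditional variance is
\[
\ll2^{-j}\int_G|k|^2=\int_{\sigma>j}h_jH_j.
\]
By Doob's inequality, the left side of (ii) is thus $\ll\int\sum_{j<\min(\sigma,4T)}H_j\,d\widehat\PP$. The terms with $H_j<T^{-2}$ contribute $O(1/T)$. By (i), each visit to $[T^{-2},\eta]$ is followed, with probability at least $1/2$, by the time $\sigma$ within $O((\log T)^3)$ steps. The expected number of such visits before $\sigma$ is therefore $O((\log T)^3)$.
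\end{proof}

\begin{lemma}\label{lem:chirp}
For the weight $w_\xi$ and $j_0\leq j\leq4T$, we have $\EE|\mm_j-1|\ll T^{-1/3}$.
\end{lemma}

\begin{proof}
Take $\eta=1/T$. Lemma~\ref{lem:initial} gives $\widehat\PP(h_{j_0}>|\xi|^{-1/4})\ll T^{10}|\xi|^{-1/4}$. Outside this event, $\sigma\leq j$ requires $\log H$ to rise by at least $T^{9/10}/5$. By Lemma~\ref{lem:walk}(i),
\[
\EE|\mm_j-\Lambda_j|\leq2\widehat\PP(\sigma\leq j)\ll T^{-4/5}.
\]
Now use Lemma~\ref{lem:walk}(ii) and the variance bound for $\Lambda_{j_0}=\mm_{j_0}$.
\end{proof}

\begin{lemma}[Location of the excess mass]\label{lem:peaks}
Take the weight $w_0$ and put $n_0=\lceil T^\kappa\rceil$. For $T\leq j\leq4T$ there are sets $\mathcal H_j$, depending only on the primes up to $y_j$, such that with probability $1-O(T^{-c})$ the following hold for all these $j$:
\begin{itemize}
\item[(i)] $\mm_j\leq T^\kappa$;
\item[(ii)] $\mathcal H_j$ is a union of $O(T^{4\kappa})$ cells of generations between $j-n_0$ and $j$, and it contains every cell $C$ of generation $j$ with $\int_Ch_j\geq T^{-2\kappa}$;
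\item[(iii)] the integral of $h_j$ outside $\mathcal H_j$ is at most $1+o(1)$, and is $o(1)$ if $q<T^{20}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first make the initial density locally constant. Let $h^+$ be equal, on each cell of generation $j_0$, to the supremum of $h$ there. We have
\[
\EE\int_G(\Delta r)^2|g_z|^2\ll\sum_{P(m)\leq z}\rho(m)(1+\Delta\ell(m))^2\ll T^4\,\Pi(z).
\]
Plancherel's theorem and Cauchy--Schwarz give $\EE\int|\partial_th|\ll T^2$, and so $\EE\int(h^+-h)\ll T^{-3}$. It suffices to prove the lemma for the larger process~\eqref{eq:product} started from $h^+$, which we again call $h_j$. By Doob's inequality, $\mm_i\leq T^\kappa$ for all $j_0\leq i\leq4T$ with probability $1-O(T^{-\kappa})$.

Let $\mathcal H_j$ be the union of the cells $C$ of generation $i\in[j-n_0,j]$ with $\int_Ch_i\geq T^{-2\kappa}$. Then (i) and (ii) hold on the event just described.

Let $C_i(\omega)$ be the cell of generation $i\geq j_0$ containing $\omega$. Call $\omega$ \emph{irregular at $i$} if
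\[
\int_{C_i(\omega)}h_i<T^{-\kappa}H_i(\omega).
\]
We claim that this event has $\widehat\PP$-measure $O(T^{-3})$. The average of $K_p(\zeta)^{61}K_p(\zeta e^{i\phi})^{-60}$ over the unit circle is a smooth function of $\rho(p)^{1/2}$ and $\phi$. It is even in the first variable and equals $1$ when either variable vanishes. It is therefore $1+O(\rho(p)|\phi|)$. For $\omega'\in C_i(\omega)$ the relevant angle satisfies $|\phi|\ll2^{-i}\log p$, and $\sum_{p\leq y_i}\rho(p)2^{-i}\log p\ll1$. Thus, given $\omega$ and the primes up to $z$, the ratio $h_i(\omega)/h_i(\omega')$ has bounded $60$th moment under $\widehat\PP$. Jensen's inequality gives the same for $H_i(\omega)/\int_{C_i(\omega)}h_i$, and the claim follows.

Take $\eta=T^{-\kappa}$ if $q\geq T^{20}$, and $\eta=T^{-30}$ otherwise. Let $\mathcal B_j$ be the set of $\omega$ satisfying at least one of the following:
\begin{itemize}
\item $\omega$ is irregular at some $i\leq j$;
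\item $\sigma+n_0\leq j$, and $H_i(\omega)\leq T$ for all $\sigma\leq i\leq\sigma+n_0$;
\item $q<T^{20}$ and $\sigma>j_0$.
\end{itemize}
The first two conditions have $\widehat\PP$-measure $\ll T^{-\kappa/3}\log T$, by the claim and Lemma~\ref{lem:walk}(i). Under the third we have $h_{j_0}\leq2T^{-25}$. The frequencies with $|t|\leq T$ then contribute $\ll qT\cdot T^{-25}$. The others contribute $O(1/T)$, by~\eqref{eq:sumchi} and the bound $|\widehat{w_0}(t)|^2\ll1/(1+t^2)$ for $|t|\leq\pi/\Delta$.

The sets $\mathcal B_j$ are adapted and increasing, so $\int_{\mathcal B_j}h_j$ is a nonnegative submartingale. With probability $1-O(T^{-c})$ it stays below $T^{-\kappa/6}$.

Now suppose that $\omega\notin\mathcal B_j$ and $\sigma\leq j$. If $\sigma+n_0\leq j$, then $H_i(\omega)>T$ for some $i\leq j$. As $\omega$ is not irregular at $i$, this gives $\mm_i\geq T^{1-\kappa}$, which we have excluded. So $\sigma>j-n_0>j_0$. This forces $q\geq T^{20}$, and then $\int_{C_\sigma(\omega)}h_\sigma\geq T^{-2\kappa}$, so that $\omega\in\mathcal H_j$. We have shown that
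\[
\int_{\mathcal H_j^c}h_j\leq\int_{\mathcal B_j}h_j+\int_{\{\sigma>j\}\setminus\mathcal B_j}h_j.
\]
If $q<T^{20}$, the last integral vanishes. If $q\geq T^{20}$, it is at most $\Lambda_j$. By Lemmas~\ref{lem:initial} and~\ref{lem:walk}(ii), we have $\max_j\Lambda_j\leq1+T^{-c}$ with probability $1-O(T^{-c})$.
\end{proof}

\subsection{Bounds for conditional variances}

Let $u$ be the largest power of $2$ with $u\leq10^{-6}\log T$. Fix a number $X$ of the form $y_{j'}$ with $e^T/2\leq\log X\leq4L$, and put
\[
y=X^{1/u}=y_j,\qquad y_*=X^{1/T^2},\qquad\|g\|_*^2=\|g\|^2/\Pi(y).
\]
Note that $T\leq j\leq4T$. Let $x_R=(1,-R)\in G$ and
\[
\mathcal R=\{R\in\ZZ:\tfrac12\log X-1\leq\Delta R\leq\log X+1\},\qquad\text{so that}\qquad\#\mathcal R\leq e^{O(T)}.
\]
The first bound is wasteful and will be applied to error terms.

\begin{lemma}\label{lem:crude}
Let $(M_p)_{y_*<p\leq X^2}$ be predictable functions on $G$. Suppose that $(M_p(x))_p$ is a martingale for every $x$, and that $\EE\|M_p\|^2\ll\delta\log X$. Then, with probability $1-O(T^2\delta^{1/2}+e^{-T})$,
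\[
\Big|\sum_{y_*<p\leq X^2}f(p)\rho(p)^{1/2}M_p(p\cdot x_R)\Big|\leq T\delta^{1/4}\qquad\text{for all }R\in\mathcal R.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:BT}, the conditional variances for all $R$ are $\ll(\log y_*)^{-1}\int_G\max_p|M_p|^2$. By Doob's inequality this has expectation $O(T^2\delta)$. On the event that all the variances are at most $\delta^{1/2}$, apply~\eqref{eq:azuma} to each $R$.
\end{proof}

In the rest of this subsection we condition on the primes up to $y$. Let $g$ be a function on $G$, determined by those primes and supported on
\begin{equation}\label{eq:support}
-\tfrac13\log X\leq\Delta r\leq\tfrac1{10}\log X.
\end{equation}
With $k$ running over $y$-rough integers, define
\begin{gather*}
M_p(x)=\sum_{P(k)<p}f(k)\rho(k)^{1/2}g(k\cdot x),\\
Z_g(R)=\sum_{p>y}f(p)\rho(p)^{1/2}M_p(p\cdot x_R),\qquad V_g(R)=\sum_{p>y}\rho(p)|M_p(p\cdot x_R)|^2.
\end{gather*}
For $R\in\mathcal R$, only points $x$ with $-\log X\leq\Delta r\leq\frac1{10}\log X$ occur. At such points all the integers involved are at most $X^2$ and have at most $2u$ prime factors. Moreover, $g(k\cdot x_R)\neq0$ forces $\Delta\ell(k)\geq\frac17\log X$. Since $u\to\infty$, Lemma~\ref{lem:rough} gives
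\begin{equation}\label{eq:mean}
\EE|Z_g(R)|^2=\EE V_g(R)\leq\sum_{k>1}\rho(k)|g(k\cdot x_R)|^2\leq(1+o(1))\|g\|_*^2.
\end{equation}

\begin{lemma}\label{lem:variance}
With conditional probability $1-O(T^{-10})$, the following hold for all $R\in\mathcal R$ simultaneously.
\begin{itemize}
\item[(i)] $V_g(R)\leq T^\kappa\|g\|_*^2$.
\item[(ii)] If $\|g\|_*\leq2$, and $\int_C|\widehat g|^2\ll T^{-2\kappa}\,\Pi(y)$ for every cell $C$ of generation $j$, then $V_g(R)\leq\|g\|_*^2+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\nu=10^4$. The choice of $u$ ensures that $(2\nu)^{2u}\leq T^{\kappa/100}$. Let
\[
\mu(x)=\sum_{P(k)\leq X^2}\rho(k)|g(k\cdot x)|^2,\qquad\text{so that}\qquad\int_G\mu\ll u\|g\|_*^2\log y.
\]
By~\eqref{eq:BT}, Minkowski's and Doob's inequalities, and~\eqref{eq:hyper},
\[
\Big\|\max_RV_g(R)\Big\|_\nu\ll\frac1{\log y}\int_{\Delta r\geq-\log X}\Big\|\max_p|M_p(x)|\Big\|_{2\nu}^2\,dx\ll uT^{\kappa/100}\|g\|_*^2.
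\]
Markov's inequality proves (i).

For (ii), let $\delta\asymp T^{-\kappa/4}$ be a power of $2$ and let $D=\delta\Delta^{-1}\log y$, which is an integer. Let $J_s=\{(b,r)\in G:sD\leq r<(s+1)D\}$. Only $O(u/\delta)$ values of $s$ are relevant. Let $M^{(i)}$ be the sum defining $M_p$, taken instead over the $k$ all of whose prime factors $p'$ satisfy $\ell(p')<iD$.

Put $s'=\lfloor R/D\rfloor$. If $p\cdot x_R\in J_s$, then $iD\leq\ell(p)<(i+2)D$ with $i=s+s'$. For each such $p$ write $M_p=M^{(i)}+(M_p-M^{(i)})$. This gives
\[
V_g(R)^{1/2}\leq V'(R)^{1/2}+V''(R)^{1/2},
\]
where $V'$ and $V''$ are formed from the first and second terms respectively.

\subsubsection*{The term $V''$}
By~\eqref{eq:BT}, $V''(R)$ is bounded by a constant times
\[
U_{s'}=\frac1{\log y}\sum_s\int_{J_s}\ \max_{iD\leq\ell(p)<(i+2)D}|M_p-M^{(i)}|^2\qquad(i=s+s').
\]
We have $\EE|M^{(i+2)}(x)-M^{(i)}(x)|^2\leq\sum_p\rho(p)\mu(p\cdot x)$, where $p>y$ runs over the same range. These primes have $\sum\rho(p)\ll\delta$, and they carry $J_s$ into $J_{2s+s'}\cup J_{2s+s'+1}\cup J_{2s+s'+2}$. As $s$ varies, these sets have bounded overlap. Arguing as in (i), we get $\|U_{s'}\|_\nu\ll\delta uT^{\kappa/100}$. There are $O(u/\delta)$ values of $s'$, so $\max_RV''(R)\ll T^{-\kappa/8}$ with the required probability.

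\subsubsection*{The term $V'$}
If $\Delta iD\leq\log y$, then $M^{(i)}=g$, which vanishes on $J_s$ by~\eqref{eq:support}. For the other $s$, all primes with $p\cdot x_R\in J_s$ exceed $y$, and~\eqref{eq:SW} gives
\begin{equation}\label{eq:Vprime}
V'(R)=(1+o(1))\sum_{s:\ \Delta(s+s')D>\log y}\frac{Y_{s,s+s'}}{\Delta(s+s')D},\qquad Y_{s,i}:=\int_{J_s}|M^{(i)}|^2.
\end{equation}
The $o(1)$ is bounded independently of $f$. Expanding the square,
\[
Y_{s,i}-\EE Y_{s,i}=\sum_{\substack{(m,n)=1\\mn>1}}f(m/n)\rho(mn)^{1/2}\sum_d\rho(d)\int_{J_s}g(dm\cdot x)\overline{g(dn\cdot x)}\,dx.
\]
Here $d,m,n$ are composed of primes in a subinterval of $(y,X^2]$, and $\rho$ has sum $O(u)$ over such integers. By symmetry we may suppose that $n>1$. Apply Cauchy--Schwarz in $d$, extract a prime from $n$, and use~\eqref{eq:BT} and Plancherel's theorem. This yields
\[
\Var Y_{s,i}\ll\frac{u^4}{\log y}\sup_{g_1}\int|\widehat{g_1}|^2|\widehat g|^2,
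\]
where $g_1$ ranges over the restrictions to $J_s$ of translates of $g$.

On the support of $g_1$, the quantity $\Delta r$ varies by at most $2^j=\log y$. Apply the inequality $\sup_IF\leq|I|^{-1}\int_IF+\int_I|F'|$ to $F=|\widehat{g_1}|^2$ on each cell $C$ of generation $j$. Summing gives $\sum_C\sup_C|\widehat{g_1}|^2\ll2^j\|g\|^2$. By the hypotheses of (ii) and by~\eqref{eq:hyper},
\[
\Var Y_{s,i}\ll u^4T^{-2\kappa}(\log y)^2,\qquad\|Y_{s,i}-\EE Y_{s,i}\|_\nu\ll u^2T^{-\kappa+\kappa/100}\log y.
\]
With the required probability, all $O(u^2/\delta^2)$ variables $Y_{s,i}$ are therefore within $T^{-\kappa/2}\log y$ of their means. Then~\eqref{eq:Vprime} gives
\[
V'(R)\leq(1+o(1))\EE V'(R)+O(u\delta^{-1}T^{-\kappa/2})
\]
for every $R$. By the martingale property $\EE V'(R)\leq\EE V_g(R)$, and~\eqref{eq:mean} completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}

We divide the major $N\in\mathcal N_T$ according to the size of $N|\beta|$. In this section, \emph{with high probability} means with probability $1-O(T^{-c})$.

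\subsection{Case 1: \texorpdfstring{$N|\beta|\leq1/T$}{the rational range}}

\subsubsection*{Passage to the model}
For $K$ a power of $2$, inequality~\eqref{eq:CH} gives
\[
\EE\max_{N\leq K}|S_\theta(N)-S_{a/q}(N)|^2\ll K(K\beta)^2.
\]
Apply Markov's inequality and sum over the $K$ with $K|\beta|\leq2/T$. With high probability, $S_\theta(N)=S_{a/q}(N)+O(\sqrt N)$ for all $N$ in this case. By Lemma~\ref{lem:test}, it remains to bound $S_{a/q}$ at the test points.

Each test point $N$ lies in $(X^{1/2},X]$ for one of $O(T)$ numbers $X=y_{j'}$. Take the weight $w_0$ in~\eqref{eq:gy}, and put
\[
Z(R)=\sum_{y_*<p\leq X^2}f(p)\rho(p)^{1/2}g_{p-}(p\cdot x_R)
=e^{-\Delta R/2}\sum_{\substack{\ell(n)\leq R\\P(n)>y_*,\ P(n)^2\nmid n}}f(n)e(an/q).
\]
For $R=\lfloor\Delta^{-1}\log N\rfloor$, the last range of summation differs from $[1,N]$ by $O(N/Q)$ integers, by~\eqref{eq:smooth}. Chebyshev's inequality shows that, with high probability, $|S_{a/q}(N)|\leq\sqrt N(|Z(R)|+1)$ at every test point.

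Discard the exceptional event of Lemma~\ref{lem:peaks}, which is common to all $X$. It now suffices to show, for each $X$ and outside a further event of probability $O(T^{-2})$, that
\begin{equation}\label{eq:goal}
|Z(R)|\leq(1+\eps/2)\sqrt{\log\log X}
\end{equation}
for all these $R$, with $\eps/2$ in place of $1+\eps/2$ when $q<T^{20}$.

\subsubsection*{Thinning the values of $R$}
The difference $Z(R)-Z(R+2^s)$ is obtained by using the weight $w_0(r)-w_0(r-2^s)$. By~\eqref{eq:gy}, Lemma~\ref{lem:crude} applies to it with $\delta=\Delta2^s$. Use this for all $s\geq0$ with $\Delta2^s\leq T^{-20}$, and let $s_0$ be the largest such $s$. The exceptional probabilities sum to $O(T^{-8})$, and the bounds sum to $O(T^{-4})$. By binary expansion we may therefore restrict $R$ to the multiples of $2^{s_0}$. There are $O(T^{20}\log X)$ of these.

\subsubsection*{Removing the tail}
Write $g_y=g^{\mathrm{tail}}+g$, where $g^{\mathrm{tail}}$ is the restriction of $g_y$ to $\Delta r<-\frac14\log X$. For a constant $A$ and $\alpha=A/\log y$,
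\[
\EE\|g^{\mathrm{tail}}\|^2\ll\sum_{P(m)\leq y}\rho(m)\min\Big(1,\frac{X^{-1/4}}{\rho(m)}\Big)\leq X^{-\alpha/4}\sum_{P(m)\leq y}\rho(m)^{1-\alpha}\ll_Ae^{-Au/4}\,\Pi(y).
\]
Since $u\gg\log T$, we can fix $A$ so that this is $O(T^{-20}\Pi(y))$. In particular we may assume that $\|g^{\mathrm{tail}}\|_*\leq1/T$.

For $p\leq y$, the point $p\cdot x_R$ lies in the region $\Delta r<-\frac14\log X$. Hence $Z(R)-Z_g(R)$ is a sum of the kind considered in Lemma~\ref{lem:crude}. For $p\leq y$ the function $M_p$ is the restriction of $g_{p-}$ to that region, and for $p>y$ it is
\[
M_p(x)=\sum_{\substack{k\ y\text{-rough}\\P(k)<p}}f(k)\rho(k)^{1/2}g^{\mathrm{tail}}(k\cdot x).
\]
The lemma applies with $\delta=T^{-20}$, so we may replace $Z$ by $Z_g$.

\subsubsection*{Filtering out the peaks}
Condition on the primes up to $y=y_j$, and assume the conclusions of Lemma~\ref{lem:peaks} for this $j$. Put $B=2^{j-n_0}$ and $t_i=2\pi i/B$, where $i$ is an integer modulo $B/\Delta$. Let
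\[
F(t)=\Big|\frac\Delta B\sum_{0\leq r<B/\Delta}e\Big(\frac{\Delta rt}{2\pi}\Big)\Big|^2.
\]
Then $\sum_iF(t-t_i)=1$, and $F(t)\ll(1+B^2t^2)^{-1}$ for $|t|\leq\pi/\Delta$. Define $g^{(i)}$ by $\widehat{g^{(i)}}(\chi,t)=F(t-t_i)\widehat g(\chi,t)$. This operation enlarges the range of $\Delta r$ on the support by at most $B$ on each side, so~\eqref{eq:support} holds.

Let $\mathcal I$ be the set of $i$ for which $t_i$ is within $T^{2\kappa}/B$ of the $t$-projection of $\mathcal H_j$. By Lemma~\ref{lem:peaks}(ii), $\#\mathcal I\ll T^{6\kappa}$. Write
\[
g=g^\flat+\sum_{i\in\mathcal I}g^{(i)}.
\]
The multiplier that defines $g^\flat$ takes values in $[0,1]$, and it is $O(T^{-2\kappa})$ on $\mathcal H_j$. By Lemma~\ref{lem:peaks}, we have $\|g^\flat\|_*\leq1+o(1)$, and $g^\flat$ satisfies the hypotheses of Lemma~\ref{lem:variance}(ii). So we may assume that $V_{g^\flat}(R)\leq1+o(1)$ for all $R$. Apply~\eqref{eq:azuma} at the $O(T^{20}\log X)$ remaining values of $R$. Outside an event of probability $\ll T^{20}(\log X)^{-\eps/4}$, they all satisfy
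\begin{equation}\label{eq:flat}
|Z_{g^\flat}(R)|\leq(1+\eps/4)\sqrt{\log\log X}.
\end{equation}
If $q<T^{20}$, then $\|g^\flat\|_*=o(1)$, and~\eqref{eq:flat} holds with $\eps/4$ in place of $1+\eps/4$.

\subsubsection*{The contribution of the peaks}
Let $i\in\mathcal I$ and write $Z_i(R)=e(\Delta t_iR/2\pi)Z_{g^{(i)}}(R)$. Since $\|g^{(i)}\|_*^2\leq T^\kappa$, Lemma~\ref{lem:variance}(i) allows us to assume that $V_{g^{(i)}}(R)\leq T^{2\kappa}$ for all $R$. Choose a net in $\mathcal R$ with spacing $E=2^{j-3n_0}/\Delta$. It has $O(u2^{3n_0})$ points. By~\eqref{eq:azuma}, we have $|Z_i|\leq T^{2\kappa}$ on the net, outside an event of probability $\ll u2^{3n_0}\exp(-T^{2\kappa}/2)$.

The difference $Z_i(R+1)-Z_i(R)$ is a unimodular multiple of $Z_{g'}(R)$, where $g'$ is obtained from $g$ by the multiplier
\[
\big(e(-\Delta(t-t_i)/2\pi)-1\big)F(t-t_i)\ll\Delta/B.
\]
By~\eqref{eq:mean}, its second moment is $\ll(\Delta/B)^2T^\kappa$. By Cauchy--Schwarz, the square of the largest oscillation of $Z_i$ over $E$ consecutive steps has expectation
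\[
\ll E\cdot\#\mathcal R\cdot(\Delta/B)^2T^\kappa\ll u2^{-n_0}T^\kappa.
\]
Thus, outside an event of probability $O(T^{-9})$,
\[
\sum_{i\in\mathcal I}|Z_{g^{(i)}}(R)|\ll T^{8\kappa}=T^{2/5}\qquad\text{for all }R\in\mathcal R.
\]
This is $o(\sqrt{\log\log X})$. With~\eqref{eq:flat} it proves~\eqref{eq:goal}.

If $\theta$ is rational and $T$ is large, then $\beta=0$ and $q<T^{20}$. The last assertion of Lemma~\ref{lem:key} is therefore proved as well.

\subsection{Case 2: \texorpdfstring{$1/T<N|\beta|\leq Q$}{the transitional range}}

Let $\mathcal K$ be the set of powers of $2$ that lie in $[N/T^3,N]$ for some $N$ in this case. Then $\#\mathcal K\ll T$. By~\eqref{eq:CH}, with high probability $|S(K)|\leq T\sqrt K$ for all $K\in\mathcal K$. We shall show that, with high probability,
\begin{equation}\label{eq:dyadic}
\max_{K<N'\leq2K}|S(N')-S(K)|\leq\eps\sqrt{KT}\qquad\text{for all }K\in\mathcal K.
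\end{equation}
Summing over the dyadic ranges between $N/T^3$ and $N$ then gives $|S(N)|\leq5\eps\sqrt{NT}$, which suffices when $\eps$ is small.

Only $O(T^{9/10})$ elements of $\mathcal K$ satisfy $K|\beta|<\exp(T^{9/10})$. For each of them~\eqref{eq:dyadic} fails with probability $O(1/T)$, by~\eqref{eq:CH} with $\nu=2$. This is acceptable.

For any other $K$, use the weight $w_\xi$ with $\xi=K\beta$. Choose $X=y_{j'}$ with $K\in(X^{1/2},X]$, and put $y=X^{1/u}=y_j$ and $R=\lfloor\Delta^{-1}\log K\rfloor$. For $n\asymp K$ we have $e^{\Delta(\ell(n)-R)}=(1+O(\Delta L))n/K$. Therefore
\[
U:=\frac1{\sqrt K}\sum_{K<n\leq2K}f(n)e(n\theta)
\]
differs by $O(1/Q)$ in $L^2$ from
\[
\sum_nf(n)\rho(n)^{1/2}\Phi(n\cdot x_R)=\sum_{k\ y\text{-rough}}f(k)\rho(k)^{1/2}g_y(k\cdot x_R).
\]
By~\eqref{eq:smooth}, the term $k=1$ has second moment $\ll e^{-u/4}\ll T^{-c}$. Let $U'$ be the sum over $k>1$. Given the primes up to $y$, it has second moment $\ll\mm_j$, by Lemma~\ref{lem:rough}, and it has degree at most $2u$.

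Put $U_1=U'\one_{\mm_j\leq2}$ and $U_2=U-U_1$. By~\eqref{eq:hyper} and Lemma~\ref{lem:chirp},
\[
\EE|U_1|^4\ll4^{4u}\ll T^{1/2},\qquad\EE|U_2|^2\ll T^{-c}+\EE\,\mm_j\one_{\mm_j>2}\ll T^{-c}.
\]
The maximal operator in~\eqref{eq:CH} is subadditive. Apply its $L^4$ bound to $U_1$ and its $L^2$ bound to $U_2$. The probability that~\eqref{eq:dyadic} fails for this $K$ is
\[
\ll T^{-2}\,\EE|U_1|^4+T^{-1}\,\EE|U_2|^2\ll T^{-1-c}.
\]
Summing over $K\in\mathcal K$ proves~\eqref{eq:dyadic}. This completes the proof of Lemma~\ref{lem:key}, and with it that of Theorem~\ref{thm:main}.\qed

\end{document}
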